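\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{stm}[equation]{Statement}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\proh}{d_{\mathrm{P}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
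\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Prob}{Prob}

\title[Boundedness in pyramids]{Boundedness of precompact sets of metric measure spaces in pyramids: counterexamples and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazukawa and Yokota stated that a Gromov--Hausdorff precompact set of metric measure spaces in a pyramid has a compact upper bound in that pyramid with respect to the Lipschitz order.
We show that this is false, and that it remains false if the bound is not required to be compact.
We then give a short proof of a corrected statement: there are upper bounds arbitrarily close to the pyramid in the box distance.
We also determine exactly when these bounds can be chosen compact.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns upper bounds for families of \emph{mm-spaces}, that is, of complete separable metric spaces $X$ carrying a Borel probability measure $\mu_X$.
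Gromov~\cite{G} endowed the set $\cX$ of their isomorphism classes with the \emph{box distance} $\Box$ and the \emph{Lipschitz order} $\prec$.
A \emph{pyramid} is a nonempty subset of $\cX$ which is closed, downward closed, and directed.
We follow Shioya's book~\cite{S}, identify each mm-space with the support of its measure, and abbreviate Gromov--Hausdorff to GH.
We write $\cY\prec X$ when $X$ is an upper bound of $\cY\subset\cX$.

Every $\Box$-precompact set has an upper bound in $\cX$.
This is due to Gromov~\cite[3$\frac12$.15.(f)]{G}, and a full proof was given by Kazukawa--Yokota~\cite{KY1}.
The main theorem of their subsequent paper reads as follows.

\begin{stm}[{\cite[Theorem~1.1]{KY2}}]\label{stm;KY}
Let $\cP$ be a pyramid and $\cY\subset\cP$ a set of compact mm-spaces whose underlying metric spaces form a GH-precompact set.
Then $\cY\prec X$ for some compact $X\in\cP$.
\end{stm}

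\emph{Statement~\ref{stm;KY} is false}, so it has no proof at full strength, simple or otherwise.
It already fails for $\cP=\cX$.

\begin{ex}\label{ex;two}
For $0<p<1$, let $Y_p$ be the space $\{0,1\}\subset\R$ with mass $p$ at the point $1$.
The set $\cY=\{Y_p:0<p<1\}$ has a single underlying metric space, so it satisfies the hypothesis.
A compact mm-space $X$ is a finite union of sets of diameter less than $1$, and a $1$-Lipschitz map $X\to\{0,1\}$ is constant on each of them.
Hence there are only finitely many such maps, and $X$ dominates $Y_p$ for only finitely many $p$.
\end{ex}

One might hope that it is enough to delete the word ``compact'' from the conclusion.
It is not.

\begin{thm}\label{thm;counter}
There are a pyramid $\cP$ and a measured GH convergent sequence $\{Y_n\}_{n=1}^\infty$ of three-point mm-spaces in $\cP$ such that no $X\in\cP$, compact or not, dominates all the $Y_n$.
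The sequence does have a three-point upper bound in $\cX$.
\end{thm}

Thus both the compactness of the bound and its membership in $\cP$ have to be relaxed.
Our main positive result keeps the hypothesis of Statement~\ref{stm;KY} and the exact relation $\cY\prec X$, and misses $\cP$ by an arbitrarily small amount.

\begin{thm}\label{thm;main}
Let $\cP$ and $\cY$ be as in Statement~\ref{stm;KY}.
For every $\ep>0$, there are a compact mm-space $W\in\cP$ and an mm-space $X$ with
\[
\cY\prec X \quad\text{ and }\quad \Box(W,X)<\ep.
\]
\end{thm}

Statement~\ref{stm;KY} is the assertion that one can take $X=W$.
The proof of Theorem~\ref{thm;main} writes $X$ down directly from one finite open cover and one sampling lemma.
It needs no approximating sequence of mm-spaces, and it uses neither Gromov's boundedness theorem nor any result of \cite{KY1, KY2}.

The compactness of $X$ can be recovered in exactly the following cases.
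For $r>0$, call a subset $A$ of a metric space $Y$ \emph{$r$-isolated} if $d_Y(y,y')\ge r$ whenever $y\in A$ and $y'\in Y\setminus A$.
With $B_r(y)$ denoting the closed ball, put
\begin{align*}
m(r)&:=\inf\{\mu_Y(B_r(y)) : Y\in\cY,\ y\in Y\},\\
S(r)&:=\{\mu_Y(A) : Y\in\cY,\ A\subset Y \text{ is $r$-isolated}\}.
\end{align*}

\begin{thm}\label{thm;cpt}
For $\cP$ and $\cY$ as in Statement~\ref{stm;KY}, the following conditions are equivalent.
\begin{enumerate}
\item $\cY$ has a compact upper bound in $\cX$.
\item For every $r>0$, we have $m(r)>0$ and $S(r)$ is finite.
\item For every $\ep>0$, the space $X$ in Theorem~\ref{thm;main} can be chosen compact.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor;CD}
Let $\kappa>0$ and $1<N<\infty$, and let $\cY$ be a set of ${\rm CD}^*(\kappa,N)$ mm-spaces contained in a pyramid $\cP$.
For every $\ep>0$, there is a compact mm-space $X$ with $\cY\prec X$ and $\Box(X,\cP)<\ep$.
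\end{cor}

This is an approximate form of \cite[Corollary~1.3]{KY2}, where $\cP$ is defined by a Talagrand inequality.
We do not know whether that corollary holds as stated.

There is an unmeasured analog of Statement~\ref{stm;KY} in \cite[Proposition~1.4]{KY2}.
The spaces of Theorem~\ref{thm;counter} disprove it as well.

\begin{prop}\label{prop;GH}
There are a pyramid $\cQ$ of compact metric spaces and a GH-convergent sequence in $\cQ$ which has no upper bound in $\cQ$.
\end{prop}

Several of our tools have precedents.
Taking the joint image of finitely many dominating maps is the idea of \cite[Lemma~6.10]{S} and \cite[Lemma~3.8]{KY2}.
Covering $\overline{\cY}$ by neighborhoods in which the masses of small cells are comparable, and correcting the error on a piece of small mass, both appear in \cite[Section~3]{KY1}, which follows Gromov's sketch.
Our sampling lemma is an explicit relative of a representation theorem of Blumenthal--Corson~\cite{BC}.
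It iterates the classical simulation of a biased coin from binary digits, which also underlies \cite[Example~5.1]{KY2}.
Finally, Lemma~\ref{lem;Winfty} is a uniform version of the criterion of Jylh\"a--Rajala~\cite[Theorem~1.3]{JR} for convergence in the $L^\infty$ Wasserstein distance.

Sections~\ref{sec;pre} and \ref{sec;lem} contain the background and two lemmas, and Section~\ref{sec;pf} proves Theorem~\ref{thm;main}.
Section~\ref{sec;counter}, which depends only on Section~\ref{sec;pre}, gives the counterexamples and locates the error in \cite{KY2}.
Compact bounds are treated in Section~\ref{sec;cpt}.

\section{Preliminaries}\label{sec;pre}

Here we fix notation and state the published results that we use.
We put $\N=\{1,2,\dots\}$ and $B_r(A)=\{x:d(x,A)\le r\}$.
For a compact metric space $K$, let $\Prob(K)$ be the set of Borel probability measures on $K$.
It is compact in the weak topology, which is induced by the Prohorov distance $\proh$.
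All products of metric spaces carry the supremum metric $d_\infty$.
In particular, $K^\Lambda$ is a complete metric space for any nonempty set $\Lambda$, and its coordinate projections are $1$-Lipschitz.

\begin{defn}[{\cite[Definitions~2.10, 4.4, 6.3]{S}}]
We write $Y\prec X$, and say that $X$ \emph{dominates} $Y$, if some $1$-Lipschitz map $X\to Y$ pushes $\mu_X$ to $\mu_Y$.

A \emph{parameter} of $X$ is a Borel map from $I=[0,1]$ to $X$ pushing the Lebesgue measure to $\mu_X$.
The distance $\Box(X,Y)$ is the infimum of those $\ep>0$ for which one can find parameters $\phi$ of $X$ and $\psi$ of $Y$, and a Borel set $I'\subset I$ of measure greater than $1-\ep$, such that
\[
|d_X(\phi(s),\phi(t))-d_Y(\psi(s),\psi(t))|<\ep \qquad (s,t\in I').
\]

A nonempty $\Box$-closed set $\cP\subset\cX$ is a \emph{pyramid} if it contains every space dominated by one of its members, and any two of its members have an upper bound in $\cP$.
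For example, $\cP_X:=\{Y\in\cX:Y\prec X\}$ is a pyramid.
\end{defn}

If $\mu$ is a Borel probability measure on a complete metric space $E$ and is concentrated on a closed separable subset, then $(E,\mu)$ stands for the mm-space $(\supp\mu,d_E,\mu)$.
A $1$-Lipschitz map $f:E\to E'$ to a complete metric space sends $\supp\mu$ into $\supp f_*\mu$, so $(E',f_*\mu)\prec(E,\mu)$.

\begin{lem}[{\cite[Proposition~4.12, Lemma~1.26]{S}}]\label{lem;box}
Let $E$ be a complete metric space.
\begin{enumerate}
\item For measures $\mu,\nu$ as above, $\Box((E,\mu),(E,\nu))\le2\proh(\mu,\nu)$.
\item Let $P$ be a Borel probability measure on a separable metrizable space $\Omega$, and let $F,G:\Omega\to E$ be continuous.
If $d_E(F,G)\le\delta$ outside a set of measure at most $\delta$, then $\Box((E,F_*P),(E,G_*P))\le2\delta$.
\end{enumerate}
\end{lem}

The references treat separable $E$, to which both assertions reduce by passing to a closed separable subset.

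\begin{thm}[Gromov~{\cite[Section~6]{G81}}]\label{thm;embed}
All members of a GH-precompact set of compact metric spaces embed isometrically into one compact metric space.
\end{thm}

\begin{thm}[Strassen~{\cite[Theorem~11]{St}}]\label{thm;St}
Let $K$ be a compact metric space, $\mu,\nu\in\Prob(K)$, and $r>0$.
If $\mu(A)\le\nu(B_r(A))$ for all closed sets $A\subset K$, then $\mu$ and $\nu$ have a coupling concentrated on $\{(x,y):d_K(x,y)\le r\}$.
\end{thm}

\begin{lem}[cf.~{\cite[Theorem~6.22]{S}}]\label{lem;union}
The $\Box$-closure of the union of an increasing sequence of pyramids is a pyramid.
\end{lem}

Indeed, by the cited theorem, a subsequence $\{\cP_k\}$ converges weakly to a pyramid $\cP$.
This means that $\Box(X,\cP_k)\to0$ for $X\in\cP$ and $\liminf_k\Box(X,\cP_k)>0$ for $X\notin\cP$.
For an increasing sequence, it says that $\cP$ is the closure of the union.

\begin{defn}[{\cite[Section~2]{KY2}}]
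For compact metric spaces, $Y\prec X$ means that there is a $1$-Lipschitz surjection $X\to Y$.
A \emph{pyramid of compact metric spaces} is a nonempty GH-closed set of isometry classes which is downward closed and directed for this relation.
\end{defn}

\section{Auxiliary lemmas}\label{sec;lem}

Throughout this section, $K$ is a compact metric space.
The first lemma is the only use of the directedness of a pyramid in the proof of Theorem~\ref{thm;main}.

\begin{lem}\label{lem;finite}
Let $\cP$ be a pyramid, and let $\nu_1,\dots,\nu_k\in\Prob(K)$ satisfy $(K,\nu_i)\in\cP$.
There is $\pi\in\Prob(K^k)$, with marginals $\nu_1,\dots,\nu_k$, having the following property.
For any nonempty set $\Lambda$ and any map $i:\Lambda\to\{1,\dots,k\}$, the map
\[
G:K^k\to K^\Lambda,\qquad G(x):=(x_{i(\lambda)})_{\lambda\in\Lambda},
\]
defines a compact mm-space $(K^\Lambda,G_*\pi)\in\cP$.
\end{lem}

\begin{proof}
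Choose $V\in\cP$ and $1$-Lipschitz maps $f_i:V\to K$ with $(f_i)_*\mu_V=\nu_i$, and put $\pi:=(f_1,\dots,f_k)_*\mu_V$.
Since $G$ is $1$-Lipschitz and $K^k$ is compact, $(K^\Lambda,G_*\pi)$ is compact and $(K^\Lambda,G_*\pi)\prec(K^k,\pi)\prec V$.
\end{proof}

The second lemma samples all measures on $K$ from one source of randomness.
Give $Z:=\N^\N$ the product topology and the probability measure $\zeta$ under which the coordinates are independent and take the value $j$ with probability $2^{-j}$.

\begin{lem}\label{lem;sample}
There is an equicontinuous family of maps $g_\mu:Z\to K$, indexed by $\mu\in\Prob(K)$, such that $(g_\mu)_*\zeta=\mu$ and $g_\mu(Z)\subset\supp\mu$.
\end{lem}

\begin{proof}
Cover $K$ by finitely many balls of radius $1/l$ for each $l\in\N$, and list all these balls as $C_1,C_2,\dots$.
Let $\cA_n$ be the partition of $K$ generated by $C_1,\dots,C_n$.
Then $r_n:=\max_{A\in\cA_n}\diam A$ tends to $0$.
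For each $p\in[0,1]$, binary expansion gives a set $J(p)\subset\N$ with $\sum_{j\in J(p)}2^{-j}=p$.
Necessarily $J(0)=\emptyset$ and $J(1)=\N$.

Given $\mu$ and $z\in Z$, put $A_0:=K$ and
\[
A_n:=\begin{cases}
A_{n-1}\cap C_n &\text{if } z_n\in J\bigl(\mu(A_{n-1}\cap C_n)/\mu(A_{n-1})\bigr),\\
A_{n-1}\setminus C_n &\text{otherwise.}
\end{cases}
\]
By induction, $A_n=A_n(z)$ is a member of $\cA_n$ of positive $\mu$-measure, it depends only on $z_1,\dots,z_n$, and
\[
\zeta(\{z:A_n(z)=A\})=\mu(A)\qquad(A\in\cA_n).
\]
Let $g_\mu(z)$ be the unique point of $\bigcap_n\overline{A_n(z)}$.
It lies in $\supp\mu$, because each of its neighborhoods contains some $A_n(z)$.
If $z$ and $z'$ share their first $n$ entries, then $d_K(g_\mu(z),g_\mu(z'))\le r_n$ for all $\mu$, which gives equicontinuity.
Finally, for a continuous function $u$ on $K$, the difference between $\int u\circ g_\mu\,d\zeta$ and $\int u\,d\mu$ is at most the largest oscillation of $u$ on a set $\overline A$ with $A\in\cA_n$.
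This tends to $0$, so $(g_\mu)_*\zeta=\mu$.
\end{proof}

\section{Proof of Theorem~\ref{thm;main}}\label{sec;pf}

We may assume that $\cY$ is nonempty.
By Theorem~\ref{thm;embed}, there are a compact metric space $K$ and a set $\cM\subset\Prob(K)$ with
\begin{equation}\label{eq;M}
\cY=\{(K,\mu):\mu\in\cM\}.
\end{equation}
The closure $\overline{\cM}$ is compact.
Since $\cP$ is closed, Lemma~\ref{lem;box}(1) gives $(K,\nu)\in\cP$ for all $\nu\in\overline{\cM}$.

\begin{proof}[Proof of Theorem~\ref{thm;main}]
Fix $0<\delta<\min\{1,\ep/2\}$.
Each $\nu\in\overline{\cM}$ admits a finite family $\cO_\nu$ of disjoint open sets of diameter at most $\delta$ whose $\nu$-measures are positive and add up to $1$.
To obtain it, cover $K$ by finitely many small open balls with $\nu$-null boundaries, remove from each ball the closures of the earlier ones, and discard the null sets.
By the portmanteau theorem,
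\[
U_\nu:=\{\mu\in\Prob(K):\mu(O)>(1-\delta)\nu(O)\text{ for all }O\in\cO_\nu\}
\]
is an open neighborhood of $\nu$.
Cover $\overline{\cM}$ by $U_{\nu_1},\dots,U_{\nu_k}$, and write $\cO_i:=\cO_{\nu_i}$.
For $\mu\in\cM$, choose $i=i(\mu)$ with $\mu\in U_{\nu_i}$.
Putting $\mu_O:=\mu(\,\cdot\cap O)/\mu(O)$, the definition of $U_{\nu_i}$ shows that
\begin{equation}\label{eq;split}
\mu=(1-\delta)\sum_{O\in\cO_i}\nu_i(O)\,\mu_O+\delta\mu'
\end{equation}
for some $\mu'\in\Prob(K)$.

Take $\pi$ from Lemma~\ref{lem;finite}.
The set $D:=\prod_{i=1}^k\bigcup\cO_i\subset K^k$ has full $\pi$-measure.
On $\Omega:=D\times\{0,1\}\times Z$, let $P$ be the product of $\pi$, the probability measure giving mass $\delta$ to $1$, and $\zeta$.
Using Lemma~\ref{lem;sample}, define $F,G:\Omega\to K^{\cM}$ by
\[
F_\mu(x,b,z):=\begin{cases}
g_{\mu_O}(z)&\text{if } b=0 \text{ and } x_{i(\mu)}\in O\in\cO_{i(\mu)},\\
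g_{\mu'}(z)&\text{if } b=1,
\end{cases}
\]
and $G_\mu(x,b,z):=x_{i(\mu)}$.
The finitely many open sets $O_1\times\dots\times O_k\times\{b\}\times Z$ with $O_i\in\cO_i$ partition $\Omega$.
On each of them, $F$ depends only on $z$, and it is continuous for $d_\infty$ by equicontinuity.
Thus $F$ and $G$ are continuous on the separable space $\Omega$, and we obtain mm-spaces
\[
X:=(K^{\cM},F_*P)\quad\text{ and }\quad W:=(K^{\cM},G_*P).
\]

By Lemma~\ref{lem;finite}, $W$ is compact and belongs to $\cP$.
By \eqref{eq;split}, we have $(F_\mu)_*P=\mu$, so the $\mu$-th coordinate projection shows that $(K,\mu)\prec X$ for every $\mu\in\cM$.
If $b=0$, then $F_\mu$ and $G_\mu$ both lie in the closure of one set $O\in\cO_{i(\mu)}$.
Hence $d_\infty(F,G)\le\delta$ outside the set $\{b=1\}$ of measure $\delta$.
Lemma~\ref{lem;box}(2) gives $\Box(W,X)\le2\delta<\ep$.
\end{proof}

\section{Proofs of Theorem~\ref{thm;counter} and Proposition~\ref{prop;GH}}\label{sec;counter}

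Put $T:=\{-1,0,1\}$, $a_n:=1+4^{-n}$, and $c_n:=2-4^{-n}$.
Let $Y_n$ be the set $T$ with the uniform measure and the metric
\[
d_n(0,1)=d_n(0,-1)=a_n,\qquad d_n(-1,1)=c_n.
\]
The example rests on the fact that $a_n$ strictly decreases while $c_n$ strictly increases.
Note also that $1<a_i<c_j<2$ for all $i,j$.

Let $W_N:=Y_1\times\dots\times Y_N$, with the metric $d_\infty$ and the uniform measure.
Since $W_N\prec W_{N+1}$, Lemma~\ref{lem;union} shows that
\[
\cP:=\overline{\bigcup_{N\in\N}\cP_{W_N}}
\]
is a pyramid, and it contains every $Y_n$.
For $x,y\in W_N$ and $n\le N$, we have
\begin{equation}\label{ineq;tail}
d_\infty(x,y)\le a_{n+1}\quad\text{if $x_i=y_i$ for $i\le n$ and $|x_i-y_i|\le1$ for $i>n$.}
\end{equation}
In particular, this applies to $x$ and its truncation $x^{(n)}:=(x_1,\dots,x_n,0,\dots,0)$.

\begin{lem}\label{lem;rigid}
Let $n\le N$.
If $h:W_N\to Y_n$ is $1$-Lipschitz and measure preserving, then there is $\sigma\in\{-1,1\}$ with $h(x)=\sigma x_n$ for all $x$.
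\end{lem}

\begin{proof}
Distinct points of $Y_n$ are at distance at least $a_n>a_{n+1}$, so $h(x)=h(x^{(n)})$ by \eqref{ineq;tail}.
If $h(x)=1$ and $h(y)=-1$, then $d_\infty(x^{(n)},y^{(n)})\ge c_n$.
Only the $n$-th coordinate can produce such a distance, and hence $x_ny_n=-1$.
Both level sets are nonempty, so there is a sign $\sigma$ with
\[
h^{-1}(1)\subset\{x_n=\sigma\}\quad\text{ and }\quad h^{-1}(-1)\subset\{x_n=-\sigma\}.
\]
All four sets have measure $1/3$, so both inclusions are equalities.
\end{proof}

The next lemma deals with the closure in the definition of $\cP$.

\begin{lem}\label{lem;closure}
If $V\in\cP$ is finite and its distinct points are at distance at least $a_n$, then $V\prec W_n$.
\end{lem}

\begin{proof}
Let $0<\ep<\min\{a_n-a_{n+1},3^{-n-1}\}$.
There are $N>n$, an mm-space $V'$ with $\Box(V,V')<\ep$, and a measure-preserving $1$-Lipschitz map $f:W_N\to V'$.
In particular, $V'$ is finite.
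Take parameters $\phi$ of $V$ and $\psi$ of $V'$, and a set $I'$, as in the definition of $\Box$.
For $s,t\in I'$, the equality $\psi(s)=\psi(t)$ implies $\phi(s)=\phi(t)$, since $\ep<a_n$.
So there is a map $q:V'\to V$ with $q\circ\psi=\phi$ on $I'$.
Put $g:=q\circ f$ and $R:=f^{-1}(\psi(I'))$.
Then $\mu_{W_N}(R)>1-\ep$ and
\begin{align}
d_V(g(w),g(w'))&\le d_\infty(w,w')+\ep &&(w,w'\in R),\label{ineq;g}\\
|g_*\mu_{W_N}(A)-\mu_V(A)|&\le\ep &&(A\subset V).\notag
\end{align}

Write $W_N=W_n\times T^{N-n}$, and let $H$ be the set of $t\in T^{N-n}$ with $W_n\times\{t\}\subset R$.
Its complement has uniform measure at most $3^n\ep$.
For $s,t\in T^{N-n}$, define $s*t\in T^{N-n}$ by
\[
(s*t)_i:=\sgn(s_i+t_i),\qquad\text{where }\sgn0=0.
\]
Each coordinate of $s*t$ differs by at most $1$ from the corresponding coordinates of $s$ and of $t$.
Moreover, $\sgn(s_i+t_i)$ takes each of its three values on exactly three of the nine pairs $(s_i,t_i)$.
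Hence $s*t$ is uniformly distributed when $s$ and $t$ are independent and uniform.
Therefore $s$, $t$, and $s*t$ all lie in $H$ with probability at least $1-3^{n+1}\ep>0$.
By Fubini's theorem, we can fix $t\in H$ such that
\[
H':=\{s\in H:s*t\in H\}
\]
has measure at least $1-3^{n+1}\ep$.

Since $a_{n+1}+\ep<a_n$, Inequalities~\eqref{ineq;tail} and \eqref{ineq;g} give
\[
g(x,s)=g(x,s*t)=g(x,t)\qquad(x\in W_n,\ s\in H').
\]
Thus the map $h_\ep:=g(\,\cdot\,,t):W_n\to V$ satisfies
\begin{align*}
d_V(h_\ep(x),h_\ep(x'))&\le d_\infty(x,x')+\ep &&(x,x'\in W_n),\\
|(h_\ep)_*\mu_{W_n}(A)-\mu_V(A)|&\le(3^{n+1}+1)\ep &&(A\subset V).
\end{align*}
There are only finitely many maps $W_n\to V$, so one of them equals $h_\ep$ for arbitrarily small $\ep$.
That map is $1$-Lipschitz and measure preserving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;counter}]
The identity map from $Y_n$ to $T\subset\R$ preserves the uniform measure and changes distances by at most $4^{-n}$.
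Hence $\{Y_n\}$ converges in the measured GH sense.
The set $T$ with the uniform measure and all nonzero distances equal to $2$ is an upper bound in $\cX$.

Suppose that $X\in\cP$ admits measure-preserving $1$-Lipschitz maps $f_n:X\to Y_n$ for all $n$.
By separability, finitely many balls of diameter at most $1$ in $X$ have a union of measure greater than $1/3$.
Every $f_n$ is constant on each of these balls.
By the pigeonhole principle, there are $m<n$ with
\begin{equation}\label{ineq;agree}
\mu_X(\{f_m=f_n\})>1/3.
\end{equation}
The space $V:=(Y_m\times Y_n,(f_m,f_n)_*\mu_X)$ is dominated by $X$ and so lies in $\cP$.
Its distinct points are at distance at least $a_n$.
Lemma~\ref{lem;closure} provides a measure-preserving $1$-Lipschitz map $(h_m,h_n):W_n\to V$.
By Lemma~\ref{lem;rigid}, $h_m(x)=\pm x_m$ and $h_n(x)=\pm x_n$.
Hence $\mu_V$ is the uniform measure on $T\times T$, and the diagonal has measure $1/3$.
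This contradicts \eqref{ineq;agree}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop;GH}]
We now ignore the measures.
Call $g:W_N\to V$ an \emph{$\ep$-map} if it increases distances by at most $\ep$ and $B_\ep(g(W_N))=V$.
Composing with a projection, we may increase $N$ at will.
Let $\cQ$ be the set of compact metric spaces which, for every $\ep>0$, receive an $\ep$-map from some $W_N$.
It contains all the $Y_n$.
Composition with $1$-Lipschitz surjections shows that $\cQ$ is downward closed, and composition with almost isometries shows that it is GH-closed.

Given $V,V'\in\cQ$, take $(1/k)$-maps $g_k$ to $V$ and $g_k'$ to $V'$ with a common domain.
Along a subsequence, the images of $(g_k,g'_k)$ converge in the Hausdorff distance to a compact set $U\subset V\times V'$.
Composing $(g_k,g_k')$ with a nearest-point map to $U$ shows that $U\in\cQ$.
The projections of $U$ to $V$ and $V'$ have dense compact images and so are surjective.
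Thus $\cQ$ is a pyramid.

Suppose that $X\in\cQ$ admits $1$-Lipschitz surjections $f_n:X\to Y_n$ for all $n$.
They are constant on sets of diameter at most $1$, so by compactness $f_m=f_n$ for some $m<n$.
Take an $\ep$-map $g:W_N\to X$ with $N\ge m$ and
\[
\ep<\min\{a_m-a_{m+1},\,c_n-c_m\}<1.
\]
The map $h:=f_m\circ g=f_n\circ g$ is onto $T$, since each point of $X$ is within distance $1$ of the image of $g$.
Viewing $h$ as a map to $Y_m$, we get $h(x)=h(x^{(m)})$ from \eqref{ineq;tail}.
Now view it as a map to $Y_n$, and choose $x,y$ with $h(x)=1$ and $h(y)=-1$.
Then
\[
c_n\le d_\infty(x^{(m)},y^{(m)})+\ep\le c_m+\ep,
\]
which contradicts the choice of $\ep$.
\end{proof}

\begin{rem}
The argument of \cite{KY2} breaks down at its Claim~4.2, which asserts the GH-convergence of certain finite spaces $V_n$.
In the notation of that paper, the proof of the claim ends with the inequality
\[
d_Y(\pt_{Y,n,i'},\pt_{Y,n,j'})\le d_{V_n}(\phi',\psi').
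\]
This can fail when $\phi'=\psi'$, because the right-hand side is then defined to be $0$.
For the family in Example~\ref{ex;two} and large $n$, the space $V_n$ contains $2^{\#\cY_n}$ points at mutual distance $1$, and $\#\cY_n\to\infty$.
So the claim itself is false.
\end{rem}

\section{Proofs of Theorem~\ref{thm;cpt} and Corollary~\ref{cor;CD}}\label{sec;cpt}

We return to a general pyramid $\cP$ and a nonempty set $\cY$ as in Statement~\ref{stm;KY}, with $K$ and $\cM$ as in \eqref{eq;M}.
Write $\mu\sim_r\nu$ if $\mu$ and $\nu$ have a coupling concentrated on $\{d_K\le r\}$.
This implies $\proh(\mu,\nu)\le r$.
Under Condition~(2) of Theorem~\ref{thm;cpt}, there is a converse.

\begin{lem}[cf.~{\cite[Theorem~1.3]{JR}}]\label{lem;Winfty}
Suppose that $m(r)>0$ and that $S(r)$ is finite.
Then there is $\eta>0$ such that $\mu\sim_{5r}\nu$ whenever $\mu,\nu\in\cM$ and $\proh(\mu,\nu)<\eta$.
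\end{lem}

\begin{proof}
Choose $0<\eta<\min\{r,m(r)\}$ so that distinct elements of $S(r)$ differ by more than $2\eta$.
If the conclusion fails for $\mu$ and $\nu$, then Theorem~\ref{thm;St} gives a closed set $A$ with $a:=\mu(A)>\nu(A_{5r})$, where $A_t:=B_t(A)$.
Since $\proh(\mu,\nu)<\eta<r$, we have
\begin{equation}\label{ineq;shell}
a-\eta\le\nu(A_t)<a\le\mu(A_t)<a+\eta\qquad(r\le t\le4r).
\end{equation}
Thus $A_{4r}\setminus A_r$ has mass less than $m(r)$ for both measures.
This set contains $B_r(y)$ whenever $2r<d_K(y,A)\le3r$, so no such $y$ belongs to $\supp\mu$ or to $\supp\nu$.
Therefore $A_{2r}$ meets each of the two supports in an $r$-isolated subset, and $\mu(A_{2r}),\nu(A_{2r})\in S(r)$.
By \eqref{ineq;shell}, these numbers are distinct and differ by less than $2\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;cpt}]
Clearly (3) implies (1).

Assume (1), and let $X$ be a compact upper bound.
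Partition $X$ into finitely many Borel sets of diameter less than $r$.
Let $f:X\to Y\in\cY$ be $1$-Lipschitz and measure preserving.
The preimage of an $r$-isolated set is a union of cells of the partition, so $S(r)$ is finite.
The compact set $f(X)$ has full measure and hence equals $Y$.
We have $\mu_Y(B_r(f(x)))\ge\mu_X(B_r(x))$, and $B_r(x)$ contains a member of a fixed finite cover of $X$ by balls of radius $r/2$.
These balls have positive measure, so $m(r)>0$.
This proves (2).

Assume (2).
Fix $0<\delta<\ep/4$ and put $\delta_n:=2^{-n}\delta$.
By Lemma~\ref{lem;Winfty} and the total boundedness of $(\cM,\proh)$, there are finite subsets $\cM_0\subset\cM_1\subset\cdots$ of $\cM$ such that each $\mu\in\cM$ satisfies $\mu\sim_{\delta_n}\nu$ for some $\nu\in\cM_n$.
Their union $\cD$ is dense in $\cM$.
For $\mu\in\cM_{n+1}\setminus\cM_n$, choose a \emph{parent} $\mu^-\in\cM_n$ and a coupling witnessing $\mu\sim_{\delta_n}\mu^-$.

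Let $\pi\in\Prob(K^{\cM_0})$ be given by Lemma~\ref{lem;finite} for the measures in $\cM_0$.
Draw $(x_\mu)_{\mu\in\cM_0}$ from $\pi$.
Then draw each further $x_\mu$ in turn from the conditional distribution of its chosen coupling given $x_{\mu^-}$.
By Kolmogorov's extension theorem, this defines a Borel probability measure $P$ on $K^{\cD}$ with the product topology.
Its $\mu$-th marginal is $\mu$, and it is concentrated on the set
\[
C:=\{x\in K^{\cD}:d_K(x_\mu,x_{\mu^-})\le\delta_n\text{ for all }n\ge0\text{ and }\mu\in\cM_{n+1}\setminus\cM_n\},
\]
which is compact in the product topology.

Let $p_n(\mu)$ be the first term of $\mu,\mu^-,\mu^{--},\dots$ lying in $\cM_n$.
For $x\in C$, we have $d_K(x_\mu,x_{p_n(\mu)})\le\sum_{j\ge n}\delta_j=2\delta_n$.
Hence
\[
d_\infty(x,y)\le\max_{\nu\in\cM_n}d_K(x_\nu,y_\nu)+4\delta_n\qquad(x,y\in C).
\]
So $d_\infty$ induces the product topology on $C$, and $X:=(C,P)$ is a compact mm-space.
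Each $\mu\in\cD$ is the image of $P$ under a $1$-Lipschitz map $C\to K$, namely a coordinate projection.
By the Arzel\`a--Ascoli theorem, the set of all images of $P$ under $1$-Lipschitz maps $C\to K$ is weakly closed.
It therefore contains $\cM$, and $\cY\prec X$.

Finally, put $G(x):=(x_{p_0(\mu)})_{\mu\in\cD}$ for $x\in C$.
By Lemma~\ref{lem;finite}, $W:=(K^{\cD},G_*P)$ is a compact member of $\cP$.
Since $d_\infty(x,G(x))\le2\delta$ on $C$, Lemma~\ref{lem;box}(2) gives $\Box(W,X)\le4\delta<\ep$.
This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor;CD}]
By \cite{BS}, ${\rm CD}^*(\kappa,N)$ spaces with $\kappa>0$ are compact geodesic spaces, and they satisfy a diameter bound and a Bishop--Gromov inequality depending only on $\kappa$ and $N$.
Hence $\cY$ is GH-precompact and $m(r)>0$ for all $r>0$.
The spaces are connected, so $S(r)\subset\{0,1\}$.
Thus Condition~(2) of Theorem~\ref{thm;cpt} holds, and Condition~(3) gives the assertion.
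\end{proof}

\end{document}
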